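\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Harmonic maps of foliations]{Harmonic maps of foliations without transverse invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov extended the Eells--Sampson theory of harmonic maps to foliations with a transverse invariant measure. We prove an existence theorem for arbitrary compact foliated spaces, using instead a harmonic measure, which always exists but provides no variational principle. We show that a leafwise flat bundle of Hadamard manifolds has a measurable leafwise harmonic section with controlled energy whenever every invariant measure at infinity has positive degree. In negative curvature this condition is also necessary, apart from two degenerate cases. For symmetric spaces we obtain Corlette's theorem for Zariski dense bundles over any harmonic measure. In both settings, the section is continuous if the condition holds for all harmonic measures.
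\end{abstract}
\maketitle

\section{Introduction}
The theorem of Eells--Sampson \cite{ES} states that every continuous map from a closed Riemannian manifold to a closed nonpositively curved one is homotopic to a harmonic map. It was extended to sections of flat bundles by Donaldson \cite{Don}, Corlette \cite{Cor} and Labourie \cite{Lab}, and to foliated domains by Gromov \cite{Gro}, who studied maps that are harmonic along each leaf. Gromov's existence theory, and its applications to cocycle superrigidity \cite{CZ,FH}, rest on a transverse invariant measure. It is this measure that makes leafwise harmonic maps the critical points of an energy.

Many foliations have no such measure. By a theorem of Garnett \cite{Gar}, however, every compact foliated space has a harmonic measure. This raises the problem of finding an Eells--Sampson theorem for harmonic measures. The leafwise Laplacian is in general not symmetric with respect to such a measure, so minimizing energy does not produce harmonic maps. The closest results we know produce a harmonic map at a bounded distance from a given map. They are due to Markovi\'c \cite{Mar}, Benoist--Hulin \cite{BH}, To\v{s}i\'c \cite{Tos} and Riestenberg--Smillie \cite{RS}. They can be applied one leaf at a time, but their hypotheses have to hold uniformly over the leaf. Here we prove existence under a hypothesis that involves only almost every leaf, and that is sharp in negative curvature.

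Throughout, $Z$ is a compact metrizable foliated space \cite{CC} with a leafwise Riemannian metric, and $\Delta$ is the leafwise Laplacian. We call an object regular if it is continuous together with all its leafwise derivatives, and we assume that the metric is regular. A probability measure $m$ on $Z$ is harmonic if $\int\Delta\varphi\,dm=0$ for all regular $\varphi$. It is ergodic if saturated Borel sets have measure $0$ or $1$. Except in Theorem \ref{thm:cont}, we fix an ergodic harmonic measure $m$.

Let $Y$ be a Hadamard manifold, meaning a complete simply connected manifold of nonpositive curvature. Let $E\to Z$ be a leafwise flat $Y$-bundle: its transition functions are continuous, take values in $\mathrm{Isom}(Y)$, and are locally constant along leaves. We fix a regular section $f$ of $E$, which can be built from a partition of unity using centers of mass. For example, a continuous map $F:Z\to N=Y/\Gamma$ defines such a bundle, whose fiber over $z$ is the universal cover of $N$ based at $F(z)$. Its sections are the maps $Z\to N$ together with a geodesic homotopy to $F$.

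\begin{definition}\label{def:tempered}
A harmonic section is a Borel section $h$ of $E$, defined on a saturated Borel set of full measure, that is smooth and harmonic along each leaf. It is tempered if
\[
\int_{\{\dist(h,f)\le L\}}|dh|^2\,dm=o(L)\quad\text{as }L\to\infty .
\]
\end{definition}
Sections of finite energy are tempered. Some growth condition is needed even when $Y=\R$, since a measurable function on a torus foliated by planes can be harmonic and non-constant on almost every leaf \cite{Wei}.

Let $\partial E$ be the bundle of visual boundaries. It is a compact foliated space whose leaves cover those of $Z$. A Borel section of a bundle associated to $E$ is called invariant if it is parallel along almost every leaf. For $\xi\in\partial E_z$, let $b_\xi$ be a Busemann function that decreases towards $\xi$, and set
\[
a(\xi)=\Delta(b_\xi\circ f)(z).
\]
\begin{definition}\label{def:stable}
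The degree of a harmonic measure $\nu$ on $\partial E$ is $\deg\nu=\int a\,d\nu$. An invariant measure at infinity is an invariant family of probability measures $\nu_z$ on the fibers $\partial E_z$. We identify it with the harmonic measure $\int\nu_z\,dm(z)$. We say that $E$ is stable if every invariant measure at infinity has positive degree.
\end{definition}
Neither definition depends on $f$. A bundle with no invariant measure at infinity is stable.

\begin{theorem}\label{thm:main}
Every stable leafwise flat bundle of Hadamard manifolds has a tempered harmonic section.
\end{theorem}

In negative curvature we obtain a criterion. An invariant line is an invariant section of the bundle of unoriented geodesic lines in the fibers.

\begin{theorem}\label{thm:neg}
Suppose that $Y$ has curvature at most $-1$, and that $E$ has no invariant section and no invariant line. Then $E$ has a tempered harmonic section if and only if every invariant section of $\partial E$ has positive degree. This harmonic section is unique almost everywhere.
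\end{theorem}

The two excluded cases are degenerate. An invariant section is already harmonic, and an invariant line reduces the problem to a linear equation (Remark \ref{rem:line}).

Next let $G$ be a connected semisimple Lie group with trivial center and no compact factors. Suppose that $Y$ is its symmetric space and that $E$ has structure group $G$. We call $E$ Zariski dense if every closed subgroup $H<G$ for which the associated $G/H$-bundle has an invariant section is Zariski dense.

\begin{theorem}\label{thm:zariski}
If $E$ is Zariski dense, then it has a tempered harmonic section, unique almost everywhere.
\end{theorem}

For instance, let $M$ be a closed manifold, let $\pi_1M$ act on a compact metric space $S$, and let $\alpha:\pi_1M\times S\to G$ be a continuous cocycle. Theorem \ref{thm:zariski} applies to the suspension $Z=(\tilde M\times S)/\pi_1M$. It gives a measurable map $h:\tilde M\times S\to Y$, harmonic in the first variable, with $h(\gamma x,\gamma s)=\alpha(\gamma,s)h(x,s)$. The action need not preserve any measure on $S$. When $S$ is a point, this is the Zariski dense case of Corlette's theorem.

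Finally, stability for all harmonic measures gives continuity.

\begin{theorem}\label{thm:cont}
Suppose that $Y$ has negative curvature or is real analytic. If $E$ is stable with respect to every ergodic harmonic measure, then $E$ has a unique continuous section that is harmonic along every leaf.
\end{theorem}

\subsection{More precise results}
The necessity and uniqueness statements above come from the following theorem.

\begin{theorem}[Degree formula]\label{thm:degree}
Let $h$ be a tempered harmonic section, and let $\nu$ be a harmonic measure on $\partial E$ that projects to $m$. Then
\begin{equation}\label{eq:degree}
\deg\nu=\int_{\partial E}\Delta(b_\xi\circ h)\,d\nu\ \ge\ 0 .
\end{equation}
If $E$ is stable, then $\deg\nu>0$. If in addition $Y$ has negative curvature or is real analytic, then $h$ is the only tempered harmonic section, up to null sets.
\end{theorem}

\begin{remark}
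\begin{enumerate}
\item If $m$ comes from a transverse invariant measure, every invariant measure at infinity has degree zero, by the divergence theorem. The sign condition therefore does not appear in Gromov's setting.
\item A similar change occurs on closed non-K\"ahler Hermitian manifolds and on affine manifolds, where the relevant Laplacian is also non-symmetric \cite{JY}. There, irreducibility of a flat bundle gives way to slope stability in the style of Uhlenbeck--Yau \cite{UY}; see L\"ubke \cite{Lub} and Loftin \cite{Lof}. Degrees of harmonic measures on projective bundles were used by Daniel--Deroin \cite{DD} to express Lyapunov exponents.
\end{enumerate}
\end{remark}

\subsection{Both signs of the degree occur}
Let $N$ be a closed hyperbolic $n$-manifold, and let $Z$ be its unit tangent bundle with the weak stable foliation. The projection $Z\to N$ is a local isometry on leaves, so it is leafwise harmonic. Each leaf determines a point at infinity. This is an invariant section of $\partial E$, of degree $n-1$.

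Now let $Z$ be the mapping torus of a hyperbolic automorphism of the $2$-torus, with the metric $ds^2+e^{2s}dx^2+e^{-2s}dy^2$ and the foliation $y=\mathrm{const}$. Let $F:Z\to\mathbb{S}^1$ be the fibration. It lifts to the function $s$, and $\Delta s=1$. The end $+\infty$ of $Y=\R$ thus has degree $-1$, and by (\ref{eq:degree}) there is no tempered harmonic section. So the Eells--Sampson theorem fails for foliations without some hypothesis, even when the target is a circle.

\subsection{Organization and a brief outline}
In \S\ref{sec:prelim} we collect facts on harmonic measures and on the distance between two maps.

In \S\ref{sec:slab} we solve the Dirichlet problem on the slab $Z\times[-T,T]$ with boundary values $f$. The extra variable forces Brownian motion to exit, so a solution $h_T$ always exists. We have no bound on its energy that is uniform in $T$. We show instead that its energy on the set where $\dist(h_T,f)\le L$ is $O(L)$.

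In \S\ref{sec:interior} we turn this into a pointwise estimate: $|dh_T|$ is much smaller than $\dist(h_T,f)$ wherever that distance is large. Hence, if $h_T$ escapes to infinity, it does so in a direction that is asymptotically constant along leaves.

In \S\ref{sec:existence} we prove Theorem \ref{thm:main}. We regard $h_T(\cdot,t)$, with $t$ chosen at random, as a random section, and let $T\to\infty$. Any mass that escapes gives an invariant measure at infinity of nonpositive degree. If none escapes, the limit is a family of parallel harmonic maps on each leaf, and we take its center.

Theorem \ref{thm:degree} is proved in \S\ref{sec:degree}, Theorems \ref{thm:neg} and \ref{thm:zariski} in \S\ref{sec:special}, and Theorem \ref{thm:cont} in \S\ref{sec:cont}.

\subsection*{Notation}
We write $C$ for a constant that depends only on $Z,E,f$ and on any parameters displayed. We also use the following notation.
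\begin{itemize}
\item[--] $X_z$ is the universal cover of the leaf through $z$, based at $z$. Over $X_z$ the bundle $E$ is trivial, so sections become maps $X_z\to E_z\cong Y$.
\item[--] $\Delta'=\Delta+\partial_t^2$ is the Laplacian of $X_z\times\R$. We extend $f$ to be independent of $t$.
\item[--] $\bar E=E\cup\partial E$ is the compact bundle with fiber $\bar Y=Y\cup\partial_\infty Y$.
\item[--] $\rho_L=(L^2+\dist^2)^{1/2}$ for $L\ge1$, and $\rho=\rho_1$.
\item[--] $u(y)=\rho(y,f(z))$ for $y\in E_z$, and $u=\infty$ on $\partial E$. When a section $h$ is understood, we write $u$ for $u\circ h$.
\item[--] $\Pi$ is parallel transport along the geodesic joining two points of $Y$, and $\tau$ is the tension field.
\item[--] ``Almost every leaf'' means every leaf in a saturated Borel set of full measure.
\end{itemize}

\section{Preliminaries on foliations and harmonic maps}\label{sec:prelim}
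\subsection{Harmonic measures}
The manifolds $X_z$ have uniformly bounded geometry, so Brownian motion on them (with generator $\Delta$) does not explode. Let $p_s>0$ be the heat kernel of $X_z$, and put $D_s\varphi(z)=\int_{X_z}p_s(z,x)\varphi(x)\,dx$. We use three facts from \cite{Gar,Can}. The semigroup $D_s$ preserves continuous functions. A probability measure is harmonic if and only if it is $D_s$-invariant. The harmonic measures form a compact convex set whose extreme points are ergodic. These facts and the next lemma also apply to $\partial E$.

\begin{lemma}\label{lm:garnett}
Let $m$ be any harmonic measure. All sets and functions below are Borel.
\begin{enumerate}
\item An $m$-null set has volume zero in almost every leaf.
\item A bounded function that is continuous and subharmonic along leaves is constant on almost every leaf.
\item Let $v\ge0$ be leafwise $C^2$, with $\Delta v$ bounded below and $\int_{\{v\le L\}}|\nabla v|^2dm=o(L)$. Then $\Delta v$ is integrable and $\int\Delta v\,dm=0$.
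\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ is null, then $\{D_11_A=0\}$ is saturated and has full measure. This shows (1). For (2), we may assume that the function $\varphi$ is nonnegative. Then $D_1(\varphi^2)\ge(D_1\varphi)^2\ge\varphi^2$, and the outer terms have the same integral. Equality in the first inequality at $z$ means that $\varphi$ is constant on the leaf of $z$.

For (3), first let $\varphi$ be bounded and leafwise $C^2$, with $\Delta\varphi\ge-g$ for some integrable $g\ge0$. Apply Dynkin's formula on an exhaustion of the leaf, and monotone convergence to $\Delta\varphi+g$. We get $D_1\varphi-\varphi=\int_0^1D_s\Delta\varphi\,ds$ almost everywhere. Integrating gives $\int\Delta\varphi\,dm=0$.

Now let $\psi$ be smooth and concave, equal to the identity on $[0,\frac12]$ and constant on $[1,\infty)$. Taking $\varphi=L\psi(v/L)$, we obtain
\[
\int\psi'(v/L)\Delta v\,dm=-\frac1L\int\psi''(v/L)|\nabla v|^2\,dm=o(1).
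\]
Since $\psi'(v/L)$ increases to $1$ and $\Delta v$ is bounded below, (3) follows.
\end{proof}
Part (3) applies in particular to bounded functions with bounded gradient and Laplacian. This justifies the identification in Definition \ref{def:stable}, and shows that the degree is independent of $f$.

\subsection{Harmonic maps}
The distance between two harmonic maps to $Y$ is subharmonic \cite{SY}. The Dirichlet problem on a bounded smooth domain is solvable for smooth boundary values \cite{Ham}, and hence for continuous ones by approximation. By Cheng's gradient estimate \cite{Che} and Schauder estimates, a locally bounded sequence of harmonic maps has a subsequence that converges smoothly on compact sets.

The Bochner formula gives $\Delta'|dh|^2\ge-C|dh|^2$ for harmonic maps on domains in $X_z\times\R$. With $k=\dim X_z+1$, the mean value inequality then gives
\begin{equation}\label{eq:mvi}
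|dh|^2(o)\le C\delta^{-k}\int_{B_\delta(o)}|dh|^2\qquad(0<\delta\le1).
\end{equation}
We will also use the maximum principle on slabs, which follows from optional stopping. It says that a bounded continuous function on $X_z\times[t_1,t_2]$, subharmonic in the interior, lies below the affine function of $t$ that interpolates its suprema over the two faces.

The compactness of harmonic maps persists when the leaf varies. Let $z_n\to z$. By lifting paths and homotopies to nearby leaves \cite[Chapter 11]{CC}, we map any compact subset of $X_z$ into $X_{z_n}$ by a local diffeomorphism, for $n$ large. We identify $E_{z_n}$ with $E_z$ in a local trivialization. The pulled back metrics and the pulled back maps $f$ then converge smoothly. We obtain the following.

\begin{lemma}\label{lm:compact}
Let $I$ be an open interval, let $z_n\to z$, and let $h_n:X_{z_n}\times I\to E_{z_n}$ be harmonic maps with $\dist(h_n,f)$ uniformly bounded. Then a subsequence converges, smoothly on compact sets, to a harmonic map $X_z\times I\to E_z$.
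\end{lemma}

\subsection{The distance between two maps}
The first lemma is a form of the computation of Schoen--Yau \cite{SY}.

\begin{lemma}\label{lm:sy}
Let $h,g$ be smooth maps from a Riemannian manifold to $Y$, with $h$ harmonic. Then
\begin{equation}\label{eq:sy}
\Delta\rho_L(h,g)\ge\frac{L^2}{\rho_L^3}\,|dh-\Pi\,dg|^2-\frac{\dist(h,g)}{\rho_L}\,|\tau(g)| .
\end{equation}
Suppose that $g$ is also harmonic. Then $\Delta\dist^2(h,g)\ge2|dh-\Pi\,dg|^2$. If moreover $\Delta\rho(h,g)=0$, then for every vector $e$ the Jacobi field $J$ along the geodesic $\gamma$ from $h$ to $g$, with end values $dh(e)$ and $dg(e)$, is parallel and satisfies $R(J,\gamma')\gamma'=0$.
\end{lemma}
\begin{proof}
Let $q=\frac12\dist^2$ on $Y\times Y$, and parametrize $\gamma$ by $[0,1]$. If $J$ has end values $V=(V_0,V_1)$, the second variation formula gives
\[
\Hess q(V,V)=\int_0^1|J'|^2-\langle R(J,\gamma')\gamma',J\rangle\ \ge\ |V_0-\Pi V_1|^2 .
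\]
Also $|dq(V)|\le\dist\cdot|V_0-\Pi V_1|$. Therefore
\[
\Hess\rho_L=\frac{\Hess q}{\rho_L}-\frac{dq\otimes dq}{\rho_L^3}\ge\frac{L^2}{\rho_L^3}\Hess q .
\]
All the statements follow by taking traces.
\end{proof}

We extend $a$ to $\bar E$ by setting $a(y)=\Delta(\rho(y,f))(z)$ for $y\in E_z$, where $y$ is held constant along $X_z$.

\begin{lemma}\label{lm:a}
The function $a$ is continuous on $\bar E$. If $h$ is harmonic on a domain in $X_z\times\R$, then
\begin{equation}\label{eq:a}
\Delta'u\ge a(h)-C\,\frac{|dh|}{u}.
\end{equation}
\end{lemma}
\begin{proof}
Fix a unit speed ray and a unit normal vector $V$ at its origin. Let $J_s$ be the Jacobi field with $J_s(0)=V$ and $J_s(s)=0$. The Hessian of the distance to the point at time $s$ sends $V$ to $-J_s'(0)$. For $s'>s$, the field $J_{s'}-J_s$ vanishes at $0$ and has norm at most $1$ at $s$. Norms of Jacobi fields are convex, so $|J_{s'}'(0)-J_s'(0)|\le1/s$. These Hessians thus converge as $s\to\infty$, uniformly in the ray, and the limit is $\Hess b_\xi$ (see \cite{HI}). So the first two derivatives of $\rho(y,\cdot)$ extend continuously to $y\in\bar Y$, and $a$ is continuous.

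Expanding the Laplacian in an orthonormal frame $e_i$, we have
\begin{align*}
\Delta'u=a(h)&+\sum_i\Hess\rho\big((dh(e_i),0),(dh(e_i),0)\big)\\
&+2\sum_i\Hess\rho\big((dh(e_i),0),(0,df(e_i))\big).
\end{align*}
The first sum is nonnegative. The mixed part of $\Hess q$ is minus the differential of $\exp_y^{-1}$, so it has norm at most $1$. Since $\Hess\rho=(\Hess q-d\rho\otimes d\rho)/\rho$, the second sum is at most $C|dh|/u$ in absolute value.
\end{proof}

\section{Harmonic sections over slabs}\label{sec:slab}
In this section we construct the approximate solutions and prove the integral estimates on them. Put $C_0=\sup|\tau(f)|$, so that $\Delta'u\ge-C_0$ by (\ref{eq:sy}).

\begin{proposition}\label{prop:slab}
For each $T\ge1$ there is a continuous section $h_T$ of $E$ over $Z\times[-T,T]$ that equals $f$ at $t=\pm T$, and is regular and leafwise harmonic on $Z\times(-T,T)$.
\end{proposition}
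\begin{proof}
Exhaust $X_z\times(-T,T)$ by bounded smooth domains, and solve the Dirichlet problem on each with boundary values $f$. As $u+C_0t^2/2$ is subharmonic, the solutions satisfy
\begin{equation}\label{eq:barrier}
u\le1+C_0(T^2-t^2)/2 .
\end{equation}
A subsequence converges to a harmonic map $X_z\times(-T,T)\to E_z$ satisfying (\ref{eq:barrier}). By the maximum principle on slabs, there is only one such map. It is therefore equivariant under the deck group, and defines a section over the leaf. Uniqueness and Lemma \ref{lm:compact} show that the resulting section is regular in the interior, and (\ref{eq:barrier}) gives continuity at the faces.
\end{proof}

We average over $t$ using the first Dirichlet eigenfunction of the interval. Let
\[
w_T(t)=\frac{\pi}{4T}\cos\frac{\pi t}{2T},\qquad\varepsilon_T=\Big(\frac{\pi}{2T}\Big)^2,\qquad dm_T=w_T(t)\,dt\,dm .
\]
Then $m_T$ is a probability measure, $w_T''=-\varepsilon_Tw_T$ and $w_T'(\pm T)=\mp\varepsilon_T/2$. Let $\varphi$ be continuous on $Z\times[-T,T]$ and regular in the interior, with $\Delta'\varphi$ bounded below. We claim that
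\begin{equation}\label{eq:green}
\int\Delta'\varphi\,dm_T\le\varepsilon_T\left(\int\frac{\varphi(z,T)+\varphi(z,-T)}{2}\,dm-\int\varphi\,dm_T\right).
\end{equation}
Indeed, with any $S<T$ in place of $T$ this holds with equality: the term $\Delta\varphi$ integrates to zero, and we integrate by parts twice in $t$. Now let $S\to T$ and use Fatou's lemma.

Write $u_T=u\circ h_T$. For $L\ge1$, let $\eta_L$ be a smooth nondecreasing function that equals $0$ on $(-\infty,L]$ and $1$ on $[L+1,\infty]$.

\begin{proposition}\label{prop:apriori}
For all $T,L\ge1$ we have
\begin{gather}
\int_{\{u_T\le L\}}|dh_T|^2\,dm_T\le C\int\min(u_T,L)\,dm_T,\label{eq:energy}\\
\varepsilon_T\int u_T\,dm_T\le\varepsilon_TL+\frac CL\int\min(u_T,L)\,dm_T,\label{eq:mass}\\
\int|dh_T|^2u_T^{-3/2}\,dm_T\le C,\label{eq:weighted}\\
\int\eta_L(u_T)\,a(h_T)\,dm_T\le CL^{-1/4}.\label{eq:slope}
\end{gather}
\end{proposition}
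\begin{proof}
Apply (\ref{eq:green}) to $\rho_L(h_T,f)-L$, which vanishes on the faces. By (\ref{eq:sy}),
\[
\int\frac{L^2}{\rho_L^3}|dh_T-\Pi\,df|^2\,dm_T+\varepsilon_T\int(\rho_L-L)\,dm_T\le\frac{C_0}{L}\int\min(u_T,L)\,dm_T .
\]
Both terms on the left are nonnegative. On $\{u_T\le L\}$ we have $\rho_L\le\sqrt2L$. Since also $|df|^2\le C\min(u_T,L)$, this gives (\ref{eq:energy}). Since $u_T\le\rho_L$, it also gives (\ref{eq:mass}). Summing (\ref{eq:energy}) over $L=2^j$ with weights $2^{-3j/2}$ gives (\ref{eq:weighted}).

Finally, let $\chi$ be the primitive of $\eta_L$ with $\chi(1)=0$. It is convex, and $\chi(u_T)$ is nonnegative and vanishes on the faces. By (\ref{eq:green}) and (\ref{eq:a}),
\[
0\ge\int\Delta'\chi(u_T)\,dm_T\ge\int\eta_L(u_T)\,a(h_T)\,dm_T-C\int_{\{u_T\ge L\}}\frac{|dh_T|}{u_T}\,dm_T .
\]
The last integral is at most $L^{-1/4}\int|dh_T|u_T^{-3/4}\,dm_T$. So (\ref{eq:slope}) follows from (\ref{eq:weighted}) and the Cauchy--Schwarz inequality.
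\end{proof}

We also need to compare two solutions. For $h=h_T(z,t)$ and $h'=h_{T'}(z,t')$, put
\begin{equation}\label{eq:Q}
Q(h,h')=\frac{|d_zh-\Pi\,d_zh'|^2+|\partial_th|^2+|\partial_{t'}h'|^2}{\rho(h,h')^3},
\end{equation}
where $d_z$ is the differential along the leaves of $Z$.

\begin{proposition}\label{prop:two}
For all $T,T'\ge1$ we have
\[
\int Q(h_T,h_{T'})\,w_T(t)w_{T'}(t')\,dt\,dt'\,dm\le\varepsilon_T\int u_T\,dm_T+\varepsilon_{T'}\int u_{T'}\,dm_{T'} .
\]
\end{proposition}
\begin{proof}
Both $h$ and $h'$ are harmonic as functions of $(z,t,t')$. By (\ref{eq:sy}), we have $Q\le(\Delta+\partial_t^2+\partial_{t'}^2)\rho(h,h')$. Integrate by parts in $t$ and in $t'$ as in (\ref{eq:green}). The integral of $Q$ is then at most the integral of
\[
\varepsilon_T\big(\rho(f,h')-\rho(h,h')\big)+\varepsilon_{T'}\big(\rho(h,f)-\rho(h,h')\big).
\]
Since $\rho$ is $1$-Lipschitz in each variable, this is at most $\varepsilon_Tu_T+\varepsilon_{T'}u_{T'}$.
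\end{proof}

\section{Interior estimate}\label{sec:interior}
The aim of this section is to show that the weighted energy in (\ref{eq:weighted}) controls a harmonic map locally, however far it is from $f$.

\begin{lemma}\label{lm:interior}
Let $r\ge2$ and $K>0$. Let $h$ be harmonic near the closed ball $B_{r+2}=B_{r+2}(o)\subset X_z\times\R$, with $\int_{B_{r+2}}|dh|^2u^{-3/2}\le K$. Then
\begin{equation}\label{eq:interior}
\sup_{B_r}|dh|\le C(r,K)\,u(o)^{3/4}.
\end{equation}
The restrictions of such maps to $B_{r-1}$ form a relatively compact subset of $C(B_{r-1},\bar Y)$. Every limit is either a harmonic map to $Y$ or a constant map to $\partial_\infty Y$.
\end{lemma}
\begin{proof}
Constants in this proof depend on $r$ and $K$. Let $M(s)=\max_{B_s}u$. For $r\le s<s'\le r+2$ with $s'-s\le1$, the inequality (\ref{eq:mvi}) gives
\begin{equation}\label{eq:step}
\sup_{B_s}|dh|\le C(s'-s)^{-k/2}M(s')^{3/4}.
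\end{equation}
We have $|\nabla u|\le|dh|+C$. Integrating along geodesics from $o$ and using Young's inequality, we get
\[
M(s)\le u(o)+2^{-2k-1}M(s')+C(s'-s)^{-2k}.
\]
Iterate this along $s_j=r+2-2^{-j}$. Since $M(r+2)$ is finite,
\[
M(r+1)\le\sum_{j\ge0}2^{-(2k+1)j}\big(u(o)+C2^{2kj}\big)\le Cu(o).
\]
Now (\ref{eq:step}) with $s=r$ and $s'=r+1$ gives (\ref{eq:interior}).

Consider a sequence of such maps. If $u(o)$ stays bounded, a subsequence converges to a harmonic map. If $u(o)\to\infty$, then the diameter of $h(B_r)$ is negligible compared with its distance from $f(o)$. By comparison with the Euclidean plane, the angle it subtends at $f(o)$ tends to zero. A subsequence then converges uniformly to a point of $\partial_\infty Y$.
\end{proof}

\section{Existence of tempered harmonic sections}\label{sec:existence}
In this section we prove Theorem \ref{thm:main}. The proof has four steps.
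\begin{enumerate}
    \item We extract a limit $\lambda_z$ of the distributions of $h_T(z,t)$, and describe it on almost every leaf.
    \item We show that the part of $\lambda_z$ at infinity is invariant and has nonpositive degree. By stability, it vanishes.
    \item We show that $\lambda_z$ then comes from a family of parallel harmonic maps.
    \item We show that a suitable center of $\lambda_z$ is a tempered harmonic section.
\end{enumerate}

\subsection{Taking a limit}
Let $\lambda_{T,z}$ be the distribution of $h_T(z,t)$ under $w_T(t)\,dt$, and let $e_T(z)=\int|dh_T|^2u_T^{-3/2}w_T\,dt$. By (\ref{eq:weighted}), the functions $D_1e_T$ are bounded in $L^1(m)$.

Koml\'os' theorem \cite{Kom} states that every bounded sequence in $L^1$ has a subsequence such that the Ces\`aro means of all its further subsequences converge almost everywhere to an integrable function. Apply it to $D_1e_T$ and to $\int\varphi\,d\lambda_{T,z}$, for $\varphi$ in a countable dense subset of $C(\bar E)$. A diagonal argument gives integers $T_1<T_2<\cdots$ with the following property. Denote by $\lambda^n_z$ and $e^n$ the averages of $\lambda_{T,z}$ and $e_T$ over $T\in\{T_{n+1},\dots,T_{2n}\}$. Then for almost every $z$,
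\begin{equation}\label{eq:good}
\sup_nD_1e^n(z)<\infty\quad\text{and}\quad\lambda^n_z\to\lambda_z\text{ weakly on }\bar E_z .
\end{equation}
The measures $\lambda^n=\int\lambda_z^n\,dm$ converge weakly on $\bar E$ to $\lambda=\int\lambda_z\,dm$.

By Lemma \ref{lm:garnett}(1), on almost every leaf (\ref{eq:good}) holds at almost every point. Fix such a leaf and such a point $z$, and write $X=X_z$ and $Y=E_z$. Extend $h_T$ by $f$ for $|t|\ge T$. Choose $T$ uniformly from $\{T_{n+1},\dots,T_{2n}\}$, and then $t$ with density $w_T$. Let $\Lambda^n$ be the distribution of the random map
\[
H(x,s)=h_T(x,t+s)
\]
in the space $C(X\times\R,\bar Y)$, with the topology of locally uniform convergence.

\begin{claim}\label{cl:tight}
The sequence $\Lambda^n$ is tight. Every limit point $\Lambda$ is carried by harmonic maps to $Y$ and constant maps to $\partial_\infty Y$. For every $x\in X$, the measures $\lambda^n_x$ converge to the distribution of $H(x,0)$ under $\Lambda$.
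\end{claim}
\begin{proof}
Fix $r$. The event $|t|\le T-r-1$ has probability tending to $1$. On this event $H$ is harmonic near $B_r(z)\times[-r,r]$. By concavity of $w_T$, we also have
\begin{equation}\label{eq:shift}
w_T(t)\le(r+1)\,w_T(t+s)\quad\text{for }|s|\le r .
\end{equation}
So the expectation, over this event, of $\int_{B_r(z)\times[-r,r]}|dH|^2u^{-3/2}$ is at most $2r(r+1)\int_{B_r(z)}e^n$. This is bounded in $n$ by (\ref{eq:good}), since the heat kernel is positive and continuous. By Markov's inequality, given $r$ and $\delta>0$, there is a $K$ such that $H$ satisfies the hypothesis of Lemma \ref{lm:interior} with probability at least $1-\delta$ for all large $n$. That lemma gives the first two statements.

Under $\Lambda^n$, the distribution of $H(x,0)$ is $\lambda_x^n$. So under any limit point it is $\lambda_x$, for almost every $x$. This distribution is weakly continuous in $x$, so it is the same for all limit points at every $x$.
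\end{proof}

Thus $\lambda_z=\lim\lambda^n_z$ is defined on a saturated Borel set of full measure. The limit points $\Lambda$ will only be used one leaf at a time, so we do not need to choose them measurably.

Suppose that $\Lambda^n\to\Lambda$ along a subsequence. By Skorokhod's theorem, we may realize these measures by random maps that converge almost surely. Along a further subsequence, the maps are almost surely eventually harmonic on each ball. The convergence is then smooth whenever the limit takes values in $Y$. We may therefore apply Fatou's lemma to expressions involving derivatives.

\subsection{No mass escapes to infinity}
By Claim \ref{cl:tight}, the restriction of $\lambda_x$ to $\partial_\infty Y$ is the distribution of the constant maps under $\Lambda$. It does not depend on $x\in X$. By ergodicity, its total mass is almost everywhere a constant $\theta$.

The function $\eta_L(u)\,a$ is continuous on $\bar E$. So (\ref{eq:slope}) gives $\int\eta_L(u)\,a\,d\lambda\le CL^{-1/4}$. Letting $L\to\infty$, we get
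\[
\int_{\partial E}a\,d\lambda\le0 .
\]
If $\theta>0$, then $\theta^{-1}\lambda_z|_{\partial E_z}$ is an invariant measure at infinity of nonpositive degree. This contradicts stability, so $\theta=0$. By dominated convergence,
\begin{equation}\label{eq:kappa}
\kappa(L):=\int\min(u,L)\,d\lambda=\lim_n\int\min(u,L)\,d\lambda^n\quad\text{is }o(L).
\end{equation}

\subsection{The limit is a parallel family}
Let $q^n(z)$ be the average of
\[
\int Q(h_T,h_{T'})\,w_Tw_{T'}\,dt\,dt'
\]
over $T,T'\in\{T_{n+1},\dots,T_{2n}\}$. By Proposition \ref{prop:two} and (\ref{eq:mass}), for every $L$ we have
\[
\limsup_n\int q^n\,dm\le C\kappa(L)/L .
\]
Hence $q^n\to0$ in $L^1(m)$. We pass to a subsequence such that $D_1q^n\to0$ almost everywhere, and add this condition to (\ref{eq:good}).

Let $\Lambda$ be any limit point on one of the remaining leaves. Let $\mathcal S$ be its support in the space of harmonic maps $X\times\R\to Y$.

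\begin{claim}\label{cl:parallel}
The maps in $\mathcal S$ do not depend on $s$, so they are harmonic maps $X\to Y$. For $H,H'\in\mathcal S$, the function $\dist(H,H')$ is constant and $|dH|=|dH'|$.
\end{claim}
\begin{proof}
Take $H$ and $H'$ independent with distribution $\Lambda^n$. Integrate $Q(H(x,s),H'(x,s'))$ over $B_r(z)\times[-r,r]^2$. By (\ref{eq:shift}), outside an event of probability tending to zero, the expectation of this integral is at most a constant times $D_1q^n(z)$. By Fatou's lemma, $Q(H,H')$ vanishes identically for $\Lambda\otimes\Lambda$-almost every pair. By continuity, it vanishes for all pairs in $\mathcal S$. By (\ref{eq:Q}), this means $\partial_sH=0$ and $dH=\Pi\,dH'$. The first variation formula shows that the distance is constant.
\end{proof}

\subsection{Taking the center}\label{subsec:center}
The measure $\lambda_z$ may have no finite moment, so we truncate it first. For an integer $R$, let
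\[
A_z=\{y\in E_z:\lambda_z(B_R(y))>1/2\}.
\]
This set has diameter at most $2R$. By Claim \ref{cl:parallel}, the condition $H(x)\in A_x$ on $H\in\mathcal S$ does not depend on $x$. It defines a subset $\mathcal S_R\subset\mathcal S$, and $\lambda_x(A_x)=\Lambda(\mathcal S_R)$ is constant on the leaf. It is positive for $R$ large. By ergodicity, we can fix $R$ such that $\lambda_z(A_z)$ is almost everywhere a constant $\beta>0$.

Let $h(z)$ be the center of mass of $\lambda_z|_{A_z}$. That is, $h(z)$ is the unique point at which
\[
\Phi(z)=\min_{p\in E_z}\int_{A_z}\dist^2(p,y)\,d\lambda_z(y)
\]
is attained. Both $h$ and $\Phi$ are Borel and depend only on the measures $\lambda_z$. Also $\Phi\le4R^2$, and $h(z)$ is within $2R$ of every point of $A_z$. Since all maps in $\mathcal S$ have the same energy density, $h$ and $\Phi$ are continuous along leaves.

\begin{claim}\label{cl:center}
On almost every leaf $h$ is harmonic, and $|dh|=|dH|$ for every limit point $\Lambda$ and every $H$ in its support.
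\end{claim}
\begin{proof}
Let $\Omega\subset X$ be a small ball, and let $g$ be the harmonic map on $\Omega$ that agrees with $h$ on $\partial\Omega$. The function
\[
\Psi(x)=\int_{\mathcal S_R}\dist^2(g(x),H(x))\,d\Lambda(H)
\]
is subharmonic. It satisfies $\Psi\ge\Phi$ on $\Omega$, with equality on $\partial\Omega$. So $\Phi$ lies below the harmonic extension of its boundary values on every small ball, and is subharmonic. By Lemma \ref{lm:garnett}(2), $\Phi$ is constant on almost every leaf.

On such a leaf, the maximum principle gives $\Psi\le\Phi$. By uniqueness of the center of mass, $g=h$. Thus $h$ is harmonic, and by Lemma \ref{lm:sy},
\[
0=\Delta\Phi\ge2\int_{\mathcal S_R}|dh-\Pi\,dH|^2\,d\Lambda(H).
\]
So $|dh|=|dH|$ for some $H\in\mathcal S$, and hence for all of them.
\end{proof}

It remains to show that $h$ is tempered. Fix $L$, and put $L'=L+2R+2$. Let $g^n(z)$ be the expectation of $|dH(z,0)|^21_{\{u(H(z,0))<L'\}}$ under $\Lambda^n$. Given $z$, choose a subsequence along which $g^n(z)$ tends to its lower limit and $\Lambda^n$ converges. If $\dist(h(z),f(z))\le L$, then $u(H(z))<L'$ for all $H\in\mathcal S_R$. By Claim \ref{cl:center} and Fatou's lemma, in that case $\beta|dh(z)|^2\le\liminf_ng^n(z)$. Integrating, and using Fatou's lemma, (\ref{eq:energy}) and (\ref{eq:kappa}), we get
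\[
\beta\int_{\{\dist(h,f)\le L\}}|dh|^2\,dm\le C\kappa(L')=o(L).
\]
This completes the proof of Theorem \ref{thm:main}.

\section{The degree formula and uniqueness}\label{sec:degree}
This section contains the proof of Theorem \ref{thm:degree}. We treat its three statements in order.

\subsection{Proof of (\ref{eq:degree})}
We work on the foliated space $\partial E$, with the measure $\nu$. The function $v=b_\xi(h)-b_\xi(f)$ does not depend on the normalization of $b_\xi$. It satisfies
\[
|v|\le u,\qquad|\nabla u|,|\nabla v|\le|dh|+C,\qquad\Delta v=\Delta(b_\xi\circ h)-a .
\]
As $b_\xi$ is convex and $h$ is harmonic, $\Delta(b_\xi\circ h)\ge0$. As $h$ is tempered, Lemma \ref{lm:garnett}(3) applies to $u$. It also applies to $2u+v$, since $2u+v\ge u$. Subtracting gives $\int\Delta v\,d\nu=0$, which is (\ref{eq:degree}).

\subsection{Positivity of the degree}
Suppose that $E$ is stable and $\deg\nu=0$. Let
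\[
N_z=\{\xi\in\partial E_z:b_\xi\circ h\text{ is harmonic on }X_z\}.
\]
These sets are compact, invariant, and form a Borel subset of $\partial E$. By (\ref{eq:degree}) and Lemma \ref{lm:garnett}(1), they are nonempty for almost every $z$. Let $\xi\in N_z$. Since $\Hess b_\xi\ge0$, harmonicity forces $\Hess b_\xi(dh(\cdot),\cdot)=0$. In other words, $\nabla b_\xi$ is a parallel section of $h^*TY$.

Let $V$ be a standard Gaussian vector in the tangent space to $E_z$ at $h(z)$. The function $\xi\mapsto\langle V,\nabla b_\xi\rangle$ almost surely has a unique maximum point in $N_z$, because the support function of a compact set is differentiable almost everywhere. Let $\nu'_z$ be the distribution of this point. Parallel transport in $h^*TY$ preserves the Gaussian measure and the fields $\nabla b_\xi$ for $\xi\in N_z$. Hence $\nu'$ is an invariant measure at infinity. By (\ref{eq:degree}) its degree is zero, which contradicts stability.

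\subsection{Uniqueness}
We use the following lemma here and in \S\ref{sec:cont}.

\begin{lemma}\label{lm:strip}
Suppose that $Y$ has negative curvature or is real analytic. Let $h\ne h'$ be harmonic maps from a connected manifold to $Y$, with $\Delta\rho(h,h')=0$. Then the ray from $h(x)$ through $h'(x)$ ends at a point $\xi$ that does not depend on $x$, and $b_\xi\circ h$ is harmonic.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:sy}, $\dist(h,h')$ is a positive constant. Let $\gamma_x$ be the ray in the statement. Varying $x$ gives Jacobi fields $J$ along $\gamma_x$ that, between $h(x)$ and $h'(x)$, are parallel and satisfy $R(J,\gamma')\gamma'=0$. In negative curvature this makes $J$ tangent to $\gamma_x$. In the analytic case the identity $J'=0$ extends along $\gamma_x$. In both cases $J$ is parallel on the whole ray, so the rays stay at a bounded distance from one another and have a common endpoint $\xi$. Along $h$ we have $\nabla b_\xi=-\gamma_x'(0)$, whose covariant derivative is $-J'(0)=0$. Hence $b_\xi\circ h$ is harmonic.
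\end{proof}

Let $h,h'$ be tempered harmonic sections, with corresponding functions $u,u'$. Lemma \ref{lm:garnett}(3) applies to $u$, to $u'$ and to $u+u'+\rho(h,h')$. So the nonnegative function $\Delta\rho(h,h')$ has integral zero, and vanishes on almost every leaf. By ergodicity, either $h=h'$ on almost every leaf or $h\ne h'$ on almost every leaf. In the second case, Lemma \ref{lm:strip} gives an invariant section of $\partial E$, which has degree zero by (\ref{eq:degree}). This contradicts stability, and Theorem \ref{thm:degree} is proved.

\section{Negative curvature and symmetric spaces}\label{sec:special}
We now derive Theorems \ref{thm:neg} and \ref{thm:zariski}, by determining the invariant measures at infinity in each case.

\subsection{Proof of Theorem \ref{thm:neg}}
Let $\nu$ be an invariant measure at infinity. By ergodicity, the support of $\nu_z$ almost surely has one point, or almost surely two, or almost surely at least three.

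In the last case, restrict $\nu_z^{\otimes3}$ to distinct triples and normalize it. Push it forward by the map that sends $(\xi_1,\xi_2,\xi_3)$ to the projection of $\xi_3$ to the line joining $\xi_1$ and $\xi_2$. This gives an invariant family of probability measures on the fibers of $E$. Its truncated center of mass, defined as in \S\ref{subsec:center}, is an invariant section, which we have excluded. A support with two points gives an invariant line, which is also excluded.

So $\nu$ is an invariant section of $\partial E$. If all such sections have positive degree, then $E$ is stable. Existence and uniqueness then follow from Theorems \ref{thm:main} and \ref{thm:degree}.

Conversely, let $h$ be a tempered harmonic section, and let $\xi$ be an invariant section of $\partial E$ with nonpositive degree. By (\ref{eq:degree}), $b_\xi\circ h$ is harmonic on almost every leaf. Since $\Hess b_\xi$ is positive definite on the orthogonal complement of $\nabla b_\xi$, the image of $dh$ lies in the span of $\nabla b_\xi$. Thus $h(X_z)$ lies in a single line ending at $\xi$. This is an invariant line, a contradiction. \qed

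\begin{remark}\label{rem:line}
Suppose that $Y$ has curvature at most $-1$, and that $E$ has an invariant line but no invariant section. Let $\nu$ give mass $\frac12$ to each end of the line. Normalize the two Busemann functions $b_\pm$ so that $b_++b_-$ vanishes on the line. Lemma \ref{lm:garnett}(3), applied to $(b_++b_-)\circ f\ge0$, gives $\deg\nu=0$. For a tempered harmonic section $h$, the image of $dh$ then lies in the span of $\nabla b_+$ and in that of $\nabla b_-$. So $h$ is locally constant off the line. As $h$ is not invariant, it takes values in the line. What remains is a linear Poisson equation along the leaves, whose solvability we do not address.
\end{remark}

\subsection{Proof of Theorem \ref{thm:zariski}}
Since $Y$ is real analytic, it suffices to show that there is no invariant measure at infinity. Suppose that there is one. Taking stabilizers maps $\partial_\infty Y$ equivariantly to a finite union of flag manifolds $G/P$, with $P$ a proper parabolic subgroup. By ergodicity, one of them receives constant positive mass. Embed it equivariantly in $\mathbb{P}(V)$, for a nontrivial irreducible real representation $V$ of $G$. We obtain an invariant family of probability measures on the associated $\mathbb P(V)$-bundle.

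We use two facts from \cite[\S3.2]{Zim}. First, the $G$-orbits in the space of probability measures on $\mathbb P(V)$ are locally closed. By ergodicity, our measures then almost all lie in one orbit $G/H$, so $H$ is Zariski dense by assumption. Second, by Furstenberg's lemma, either the image of $H$ in $\mathrm{PGL}(V)$ is relatively compact, or a finite index subgroup of $H$ preserves a proper nonzero subspace. The first is impossible because $G$ has no compact factors. The second is impossible because $V$ is irreducible and $G$ is connected. \qed

\section{Continuous harmonic sections}\label{sec:cont}
In this section we prove Theorem \ref{thm:cont}. We first use Theorems \ref{thm:main} and \ref{thm:degree} to turn stability into a uniform inequality. We then bound $u_T$ by examining its maximum point, in the manner of the interior estimates of Benoist--Hulin \cite{BH} and To\v{s}i\'c \cite{Tos}. The uniform inequality is a form of the stability condition of Riestenberg--Smillie \cite{RS}, whose theorem could also be used for existence on a single leaf. The first step is the new one.

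\begin{claim}\label{cl:uniform}
There is an $s>0$ such that $\int_0^sD_\sigma a\,d\sigma\ge1$ at every point of $\partial E$.
\end{claim}
\begin{proof}
Otherwise there are $\xi_n\in\partial E$ with $\int_0^nD_\sigma a(\xi_n)\,d\sigma<1$. Any weak limit of the measures $\frac1n\int_0^nD_\sigma^*\delta_{\xi_n}\,d\sigma$ is harmonic and has nonpositive degree. So some extreme harmonic measure on $\partial E$ has nonpositive degree. It is ergodic, and projects to an ergodic harmonic measure on $Z$. This contradicts Theorems \ref{thm:main} and \ref{thm:degree}.
\end{proof}

\begin{claim}\label{cl:bounded}
The numbers $M_T=\max u_T$ are bounded.
\end{claim}
\begin{proof}
Suppose that $M=M_T\to\infty$ along a sequence, and let the maximum be attained at $o=(z,t_0)$. Put $\delta=T-|t_0|$. Apply the maximum principle to $u_T+C_0(t-t_0)^2/2$ on the slab $|t-t_0|\le\delta$. This gives $M\le(M+1)/2+C_0\delta^2/2$, so $\delta\to\infty$.

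Fix $r$, and consider balls centered at $o$ in $X_z\times\R$. The function $\rho_M(h_T,f)$ is also maximal at $o$. So the integral of its Laplacian against the Green function of $B_{r+2}$ with pole $o$ is nonpositive. By bounded geometry, this Green function has integral at most $C(r)$ and is at least $1/C(r)$ on $B_{r+1}$. By (\ref{eq:sy}) with $L=M$, we get $\int_{B_{r+1}}|dh_T|^2\le C(r)M$. By (\ref{eq:mvi}),
\[
\sup_{B_r}|dh_T|\le C(r)\sqrt M .
\]

Let $\xi\in\partial E_z$ be the endpoint of the ray from $f(o)$ through $h_T(o)$, extended as a constant along $X_z$. Uniformly on $B_r$, we have $u_T\ge M/2$, and the angle at $f$ between $h_T$ and $\xi$ tends to zero. By Lemma \ref{lm:a}, $\Delta'u_T\ge a(\xi)-o(1)$ on $B_r$.

Run Brownian motion from $o$, and let $\zeta$ be its exit time from $B_r$. Since $u_T$ is maximal at $o$, Dynkin's formula and Claim \ref{cl:uniform} give
\[
0\ge\mathbb E\int_0^{\min(s,\zeta)}\Delta'u_T\ \ge\ 1-s\,\sup|a|\;\mathbb P(\zeta<s)-o(1).
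\]
By bounded geometry, $\mathbb P(\zeta<s)\to0$ as $r\to\infty$, uniformly in $o$. Choosing $r$ large gives a contradiction.
\end{proof}

By Claim \ref{cl:bounded}, for each $z$ a subsequence of $h_T$ converges to a harmonic map $X_z\times\R\to E_z$ with $u\le\sup_TM_T$.

\begin{claim}
For each $z$ there is only one harmonic map $X_z\times\R\to E_z$ at a bounded distance from $f$.
\end{claim}
\begin{proof}
Suppose that there are two, $h\ne h'$. Recenter them at points where $\rho(h,h')$ approaches its supremum, and apply Lemma \ref{lm:compact}. We obtain two such maps, over a possibly different leaf, for which the subharmonic function $\rho(h,h')$ attains a maximum larger than $1$. It is therefore constant. By Lemma \ref{lm:strip}, $b_\xi\circ h$ is harmonic for some $\xi$. Then $b_\xi\circ f-b_\xi\circ h$ is bounded and has Laplacian $a(\xi)$. By Dynkin's formula, $\int_0^{js}D_\sigma a(\xi)\,d\sigma$ is bounded in $j$. But by Claim \ref{cl:uniform} it is at least $j$.
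\end{proof}

By uniqueness, this map is independent of $t$ and equivariant under the deck group. It defines a section of $E$ that is harmonic along every leaf. Uniqueness and Lemma \ref{lm:compact} show that the section is continuous. Any continuous section is at a bounded distance from $f$, so there is no other. This proves Theorem \ref{thm:cont}.

\end{document}
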